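# Planar no-slip billiards: smooth tables are never ergodic, generic $C^1$ tables are

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a no-slip billiard a spinning disc exchanges linear and angular momentum with the wall and loses no energy. It has been open whether any such billiard is ergodic. We show that the answer depends on the regularity of the wall. No bounded planar table with $C^\infty$ boundary is ergodic, while a Baire generic table with $C^1$ boundary is ergodic. We also prove non-ergodicity for every Sinai table with analytic scatterers, and for two rough discs on a torus at every density.

## 1. Introduction

Cox, Feres and Ward [CFW] showed that the velocity space of two touching rigid bodies splits orthogonally into a *non-slipping* subspace and an *impulse* subspace. The admissible collision laws are isometric involutions that fix the first subspace. In the plane there is exactly one besides specular reflection. It is minus the identity on the impulse subspace, and it is called the *no-slip* law.

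Let the moving disc have mass $m$, radius $R$ and moment of inertia $m\gamma^2R^2$. Physical discs have $0<\gamma\le1$. The *table* $Q$ is the compact connected region available to the centre. The dynamics depends only on $Q$ and $\gamma$, and as usual we allow arbitrary $Q$, thinking of $R$ as negligible. Liouville measure is invariant, but the system is not Hamiltonian.

### Previous results

The paper [CFW] does not study ergodicity. The following is known.

- Broomhead and Gutkin [BG] proved that orbits in a strip are bounded. Hence the stadium is not ergodic. The circular table is integrable [CF].
- Wojtkowski [W] reduced two rough discs on a torus to a reversible three-dimensional map and found linearly stable periodic orbits.
- Cox, Feres and Zhang [CFZ] proved that polygons are never ergodic. They also found linearly stable orbits near corners and for circular scatterers. They note, following [W], that nonlinear stability for curved walls would require a difficult reversible KAM analysis.
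- Ahmed, Cox and Wang [ACW] record that no example has been proved ergodic. Invariant regions for Sinai tables are seen numerically, but only linear stability has been established [ACW, A+].

### New results

Let $T$ be the collision map. An *invariant circle* of a map $F$ is the image of a Lipschitz embedding $k$ of $\mathbb T=\mathbb R/\mathbb Z$ with $F(k(x))=k(x+\omega)$ for some $\omega$.

A *curvature peak* is a $C^\infty$ boundary arc with an interior point where the curvature is positive (focusing) and larger than at both ends. A *Sinai table* is the complement in a flat 2-torus of finitely many, and at least one, disjoint convex bodies whose boundaries have nonvanishing curvature.

**Theorem A.** *Let $\gamma>0$. In each of the following cases, invariant circles of $T^2$ fill a set of positive measure. In particular the no-slip billiard is not ergodic.*

*(a) $Q\subset\mathbb R^2$ is any bounded table with $C^\infty$ boundary.*

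*(b) $Q$ is any Sinai table with real-analytic boundary, and $\gamma\le 1$.*

*(c) $Q$ is piecewise $C^\infty$ and has either a curvature peak, or a corner of angle in $(0,\pi)$ at which the curvatures of the two sides have positive product.*

Part (a) needs no convexity or nondegeneracy assumption, and $Q$ may have holes. Part (b) needs no assumption on the horizon.

**Corollary B.** *Consider two no-slip discs on a flat 2-torus, with arbitrary masses, radii and physical moments of inertia. Factor out translations and orientations, and fix the momentum, the spin integral of §6 and the energy, with positive energy of relative motion. The resulting flow is not ergodic on any connected component of its phase space.*

Thus Sinai's ergodicity theorem for two hard discs [Si] fails for rough discs at every density.

**Theorem C.** *For each $\gamma>0$, the curves that bound an ergodic no-slip billiard form a dense $G_\delta$ in the space of $C^1$ embeddings $\mathbb T\to\mathbb R^2$. In particular, ergodic no-slip billiards exist.*

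We do not decide whether some exceptional piecewise smooth table, such as a three-petal flower from [ACW], is ergodic. Among bounded planar tables without cusps, any such exceptions are nowhere dense in the $C^2$ topology (§5). We also do not claim Lyapunov stability of periodic orbits.

### Method

The splitting of [CFW] is used twice. First, time reversal at a collision is the reflection in the impulse plane. It fixes a hypersurface of the three-dimensional phase space, which allows KAM circles to fill positive volume. Second, the non-slipping line traces a genuine cone when the wall is tilted. Small random tilts therefore generate all rotations of the velocity sphere.

Section 3 is a version of reversible KAM theory [M, Se], proved in the form we need. Section 4 is modelled on Lazutkin's theorem [L]. Section 7 combines random billiards with microstructure [F] and a Baire argument as in [KMS]. The specular analogue of Theorem C is known [T, Theorem 5.4]. Its proof approximates by tables already known to be ergodic, and none were available here.

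## 2. The model

Orient $\partial Q$ with $Q$ on the left. Let $s$ be arclength, $t$ the unit tangent, $\theta$ its angle, $\nu$ the inward normal, and $\kappa=d\theta/ds$. Thus $\kappa<0$ on a convex scatterer.

A velocity is a unit vector $v=u+we_0\in\mathbb R^2\oplus\mathbb Re_0$. Here $u$ is the velocity of the centre and $w$ is the scaled angular velocity. Put
$$c=(1+\gamma^2)^{-1/2},\qquad a=c(t+\gamma e_0),\qquad b=c(\gamma t-e_0).$$
The frame $(a,b,\nu)$ is orthonormal. The non-slipping line is $\mathbb Ra$ and the impulse plane is $a^\perp$. The velocity is constant between collisions, and a collision at $q$ replaces it by
$$C_qv=2(v\cdot a)a-v .$$

Let $M=\{(q,v):q\in\partial Q,\ v\cdot\nu>0\}$, with the flux measure $\mu=(v\cdot\nu)\,ds\,dv$. Define two involutions of $M$ by
$$G(q,v)=(q,\ v-2(v\cdot a)a),\qquad S(q,v)=(q',-v),$$
where $q'$ is the next point hit. Then $T=GS$, so $GTG=T^{-1}$.

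The following facts hold for piecewise $C^1$ walls. By Sard's theorem, almost every line is transversal to the wall and misses the corners. For fixed $w$, the measure $\mu$ is a multiple of the invariant measure on oriented lines, so $S$ preserves $\mu$. Clearly $G$ does too. By Poincaré recurrence, almost no orbit has infinitely many collisions in finite time. The billiard flow is thus the suspension of $T$. It preserves Lebesgue measure on $Q\times S^2$, and it is ergodic if and only if $T$ is.

If $T$ is ergodic, almost every orbit is dense in $M$. So a positive measure set of invariant circles of $T^2$ rules out ergodicity.

Other notation below is local to each section.

## 3. A reversible KAM lemma

Put $A_\rho=\mathbb T\times[-\rho,\rho]^2$ and $A=A_1$. In this section $G(x,y)=(-x,y)$, and $G$ also denotes $\operatorname{diag}(-1,1,1)$. A map $F:A_\rho\to\mathbb T\times\mathbb R^2$ is *reversible* if $FGF=G$ wherever the left side is defined. We write $\|\cdot\|_j$ for the $C^j$ norm and fix $r=40000$. The exponents are not optimized.

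**Lemma 1.** *For every $C_0$ there is $\sigma_0>0$ with the following property. Let $0<\sigma<\sigma_0$, and let*
$$F(x,y)=(x+\omega(y),y)+P(x,y)\tag{1}$$
*be smooth and reversible on $A$, with*
$$|\partial_{y_1}\omega|\ge\sigma/C_0,\qquad \|\omega-\omega(0)\|_r\le C_0\sigma,\qquad \|P\|_r\le\sigma^3 .$$
*Then invariant circles of $F$ fill a set of positive measure.*

*Proof.* Say that a reversible map on $A$ has property $(H_N)$ if it has the form (1) with
$$|\partial_{y_1}\omega|\ge N^{-101},\quad |D\omega|\le N^{-99},\quad \|P\|_0\le N^{-300},\quad \|\omega-\omega(0)\|_r+\|P\|_r\le N^{30000}.$$
The given map has $(H_N)$ with $N=\sigma^{-1/100}$. Throughout, $N$ is large and the constants $C$ are independent of $N$.

**Step 1: selection and rescaling.** Put $\eta=N^{-10}$ and $\Delta=N^{-104}$. Take the points $y_0$ of a square grid of spacing $2\eta(1+1/N)$ for which $y_0+[-2\eta,2\eta]^2\subset[-1,1]^2$. Call $y_0$ *good* if
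$$\operatorname{dist}(k\omega(y_0),\mathbb Z)\ge\Delta\quad\text{for }1\le k\le N.$$

If $y_0$ is not good, then for some such $k$ we have $\operatorname{dist}(k\omega,\mathbb Z)<2\Delta$ on all of $y_0+[-\eta,\eta]^2$. On each segment $y_2=\text{const}$, the function $k\omega$ is monotone and its range has length less than $1/2$. So this inequality holds on a subset of length at most $4\Delta N^{101}=4N^{-3}$. Summing over $k$ shows that there are at least $\eta^{-2}(1-C/N)$ good points.

Fix a good $y_0$, put $\omega_0=\omega(y_0)$, and substitute $y_0+\eta y$ for $y$. We get a reversible map of the form (1) on $A_2$ with
$$|\partial_{y_1}\omega|\ge N^{-111},\quad |D\omega|\le N^{-109},\quad \|P\|_0\le N^{-290},\quad \|\omega-\omega_0\|_r+\|P\|_r\le CN^{30010}.$$

**Step 2: one conjugation.** Suppose $F$ is reversible on $A_\rho$, where $21/20\le\rho\le2$, and
$$\|\omega-\omega_0\|_1\le CN^{-109},\qquad\|P\|_0\le\varepsilon,\qquad\|\omega-\omega_0\|_r+\|P\|_r\le B,$$
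with $N^{-330}\le\varepsilon\le N^{-290}$ and $1\le B\le N^{33000}$. Write $F=R+W$, where $R(x,y)=(x+\omega_0,y)$. Interpolation gives
$$\|P\|_1\le C(N\varepsilon+N^{1-r}B)\le CN\varepsilon,\qquad \|W\|_1\le CN^{-109}.$$

Let $J=GR$, which is an involution. Reversibility says that $W+GW\circ(GF)=0$ on $A_{\rho-1/40}$. We have $GF=J+GW$, and the $y$-components of $W$ and $P$ agree. Therefore
$$P+GP\circ J=O(N^{-108}\varepsilon)$$
on that set. Put $P^*=\frac12(P-GP\circ J)$. Then $P-P^*=O(N^{-108}\varepsilon)$ there, and $GP^*\circ J=-P^*$ exactly. In particular, the $x$-average of $P^*$ has the form $(\bar f(y),0)$.

Let $\Pi_N$ be Fourier truncation in $x$ at order $N$, and define
$$h=\sum_{0<|k|\le N}\frac{\widehat{P^*_k}(y)\,e^{2\pi ikx}}{e^{2\pi ik\omega_0}-1}.$$
Then
$$h\circ R-h=\Pi_NP^*-(\bar f,0),\qquad \|h\|_j\le CN^{105}\|P\|_j\quad(0\le j\le r).$$
The function $Gh\circ G$ solves the same equation and also involves only the modes $0<|k|\le N$, so it equals $h$. Thus $H=\mathrm{id}+h$ commutes with $G$. Also $\|h\|_1\le N^{-180}$.

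Consequently $F'=H^{-1}FH=R+W'$ is defined and reversible on $A_{\rho-1/20}$. The identity $W'=W\circ H+h-h\circ F'$ gives $\|W'\|_0\le CN^{-109}$. It also shows that $F'$ has the form (1), with $\omega'=\omega+\bar f$ and
$$P'=(P-P^*)+(P^*-\Pi_NP^*)+(W\circ H-W)+(h\circ R-h\circ F').$$
These four terms are bounded by $CN^{-108}\varepsilon$, $CN^{1-r}B$, $CN^{-4}\varepsilon$ and $CN^{-3}\varepsilon$ respectively.

The standard estimates for compositions and inverses of maps that are $C^1$-close to translations [H, Appendix A] give $\|W'\|_r\le C(1+\|W\|_r+\|h\|_r)$. Altogether,
$$\|P'\|_0\le N^{-2}\varepsilon,\qquad \|\omega'-\omega\|_1\le N^{-288},\qquad \|\omega'-\omega_0\|_r+\|P'\|_r\le N^{106}B .$$

**Step 3: iteration.** Apply Step 2 twenty times to the map from Step 1. The result $F_+$ is defined on $A$, its remainder is at most $N^{-330}$, and its $C^r$ bound is $CN^{32130}$. The function $\omega$ has changed by $O(N^{-288})$ in $C^1$. Hence $F_+$ has property $(H_{N^{11/10}})$.

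So each good $y_0$ yields an embedding $\Phi:A\to A$ with $F\Phi(z)=\Phi F_+(z)$ whenever $F_+(z)\in A$. This embedding is a map within $N^{-170}$ of the identity in $C^1$, followed by $(x,y)\mapsto(x,y_0+\eta y)$. Different good points give disjoint images, and each Jacobian is at least $\eta^2(1-C/N)$.

Repeat the construction in each image, with $N_j=N^{(11/10)^j}$. At level $j$ we have finitely many disjoint solid tori $\Psi_j(A)$, where $\Psi_j=\Phi_0\cdots\Phi_{j-1}$. Their total volume is at least $|A|\prod_i(1-C/N_i)\ge|A|/2$. The intersection over $j$ of these unions therefore has positive measure.

Consider a nested sequence of these solid tori. We have
$$D\Phi_i=\operatorname{diag}(1,N_i^{-10},N_i^{-10})+O(N_i^{-170}).$$
It follows that $\|D\Psi_j\|\le2$, that $\partial_x\Psi_j$ stays close to $(1,0,0)$, and that $\partial_y\Psi_j$ and $\Psi_{j+1}-\Psi_j$ are $O(N_{j-1}^{-10})$. So $\Psi_j(x,y)$ converges uniformly to a Lipschitz embedding $k(x)$, whose image is the intersection of the sequence.

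The level-$j$ map satisfies $F_j(x,0)=(x+\omega_j(0),0)+o(1)$. Take a subsequence along which $\omega_j(0)\to\omega_\infty$ in $\mathbb T$. Passing to the limit in $F\Psi_j(x,0)=\Psi_jF_j(x,0)$ gives $F(k(x))=k(x+\omega_\infty)$. ∎

## 4. Curvature peaks and smooth tables

A nearly grazing disc whose velocity is close to the impulse plane hops back and forth along the wall. We show that its slow drift is trapped by a curvature peak.

**Proposition 2.** *If $Q$ has a curvature peak, invariant circles of $T^2$ fill a set of positive measure.*

*Proof.* By Sard's theorem, choose a regular value $\kappa_0>0$ of $\kappa$ that exceeds the two end values and is less than the maximum. Let $\Sigma$ be a component of $\{\kappa\ge\kappa_0\}$ in the arc. Then $\kappa>\kappa_0$ inside $\Sigma$, and $\kappa'\ne0$ at its ends. Near $\Sigma$ use $\theta$ as the boundary coordinate, and put $\lambda=-d\log\kappa/d\theta$.

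**One flight.** Write the outgoing velocity as $v=pa+jb+n\nu$, with $p,n=O(\varepsilon)$ and $j=\pm\sqrt{1-p^2-n^2}$. The tangential velocity $\ell=c(p+\gamma j)$ is close to $\pm c\gamma$. Put $m=n/\ell$. The next collision occurs at $\bar\theta=\theta+\delta$, where
$$\frac1\delta\int_0^\delta\frac{\sin\tau-m\cos\tau}{\kappa(\theta+\tau)}\,d\tau=0 .$$
By the implicit function theorem, $\delta$ is smooth in $(\theta,m)$ near $m=0$, and
$$\delta=2m-\tfrac23\lambda m^2+O(m^3).\tag{2}$$
The next outgoing normal velocity is $\bar n=\ell\sin\delta-n\cos\delta$, so
$$\bar n/n=1-\tfrac13\lambda\delta+O(\delta^2).\tag{3}$$

The ratio $\bar n/n$ is the ratio of the sines of the angles at the two ends of the chord. Hence the left side of the next formula is a smooth antisymmetric function of $(\theta,\bar\theta)$. It is $O(\delta^2)$ by (3), and antisymmetry improves this to
$$\log\frac{\bar n\,\kappa(\bar\theta)^{-1/3}}{n\,\kappa(\theta)^{-1/3}}=O(\delta^3).\tag{4}$$

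The tangential velocity $\bar\ell$ on arrival satisfies $\bar\ell^2+\bar n^2=\ell^2+n^2$. Thus $\bar\ell-\ell=\frac23\lambda n^3/\ell^2+O(n^4)$. The spin $w$ is constant in flight, and the collision preserves $p=c(\ell+\gamma w)$ and reverses $j$. So
$$\bar p=p+\frac{2c\lambda n^3}{3\ell^2}+O(n^4),\qquad \bar j=-j+O(n^3).\tag{5}$$

**Two flights.** Start with $j>0$. The second flight has tangential velocity $\ell'=c(p-\gamma j)+O(\varepsilon^3)$, so
$$Z:=\frac1\ell+\frac1{\ell'}=-\frac{2p}{c\gamma^2}+O(\varepsilon^3).$$
Put $K=4/(c\gamma^2)$. By (2), (3) and (5), the increments under $T^2$ are
$$\Delta\theta=2nZ-\tfrac23\lambda n^2Z^2+O(\varepsilon^3)=-Knp+O(\varepsilon^3),\qquad \Delta p=\tfrac13K\lambda n^3+O(\varepsilon^4).$$

Introduce coordinates $(\theta,\xi,I)$ by $n=\varepsilon I\kappa^{1/3}$ and $p=n\xi$, with $I$ near $1$. In these coordinates $T^2$ is a family $F_\varepsilon$ that is jointly smooth up to and including $\varepsilon=0$. By (4) and the last display,
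$$F_\varepsilon=\mathrm{id}+\varepsilon^2X+O(\varepsilon^3),\qquad X=KI^2\kappa^{2/3}\Big(-\xi\,\partial_\theta+\tfrac13\lambda(1-\xi^2)\,\partial_\xi\Big).$$
The involution $G$ is exactly $\xi\mapsto-\xi$.

The field $X$ has the first integrals $I$ and $E=(1-\xi^2)\kappa^{2/3}$. Over $\Sigma$, the level $I=1$, $E=\kappa_0^{2/3}$ is the closed curve
$$\xi=\pm\sqrt{1-(\kappa_0/\kappa)^{2/3}}.$$
The field $X$ does not vanish on it, because $\lambda\neq0$ at the ends of $\Sigma$. So this curve and all nearby levels are periodic orbits of $X$.

Let $x\in\mathbb T$ be time divided by the period, measured from the point with $\xi=0$ near one chosen end of $\Sigma$. Let $y_1,y_2$ be affine rescalings of $I,E$ such that these coordinates cover $A_2$. Since $G$ reverses $X$, it becomes $(x,y)\mapsto(-x,y)$. Moreover $X=\Omega(y)\partial_x$ with $\Omega=I^2\Omega_0(E)>0$. In particular $\partial_{y_1}\Omega\ne0$.

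**Averaging.** Suppose that, for some $k\ge3$,
$$F_\varepsilon=(x+\omega_\varepsilon(y),y)+\varepsilon^k(f,g)+O(\varepsilon^{k+1}),\qquad\omega_\varepsilon=\varepsilon^2\Omega+O(\varepsilon^3).$$
Comparing terms of order $\varepsilon^k$ in $GF_\varepsilon G=F_\varepsilon^{-1}$ shows that $f$ is even and $g$ is odd in $x$. Conjugation by $\mathrm{id}+\varepsilon^{k-2}(\phi,\psi)$ replaces $(f,g)$ by
$$(f+D\Omega\cdot\psi-\Omega\,\partial_x\phi,\ \ g-\Omega\,\partial_x\psi).$$
Choose an even $\psi$ that makes the second entry zero. Then choose an odd $\phi$ that makes the first entry independent of $x$. This conjugation commutes with $G$, and it raises $k$ by one.

After four such steps the remainder is $O(\varepsilon^7)$ in $C^r(A)$. Lemma 1 applies with $\sigma=\varepsilon^2$. ∎

**Proof of Theorem A(a).** The outer boundary curve has total curvature $2\pi$. If it is not a circle, it contains a curvature peak, and Proposition 2 applies.

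If it is a circle, then $\bar n=n$ and $\bar\ell=\ell$ exactly, so $(p,j,n)\mapsto(p,-j,n)$. For small $p$ and $n$ the chords are short and miss all other boundary components. Then $T^2$ rotates each circle $\{(p,j,n)=\text{const}\}$, and these circles fill an open set. ∎

## 5. Orbits of period two, and corners

A *chord of $Q$* is a segment from $q_1$ to $q_2$ that lies in the interior of $Q$ except at its ends, where it meets smooth parts of $\partial Q$ transversally. Let $L$ be its length and $\psi$ its direction angle. Put $\alpha_1=\psi-\theta_1$ and $\alpha_2=\theta_2-\psi$, both taken in $(0,\pi)$. Differentiating $q_2-q_1$ gives
$$L\,d\psi=\sin\alpha_1\,ds_1+\sin\alpha_2\,ds_2,\qquad dL=\cos\alpha_2\,ds_2-\cos\alpha_1\,ds_1.\tag{6}$$
Call the chord *symmetric* if $\alpha_1=\alpha_2=\alpha$. For such a chord put
$$h_i=\frac{2\sin\alpha}{L}-\kappa_i,\qquad g_i=1-c^2Lh_i\sin\alpha.\tag{7}$$
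The linear part of the next lemma corresponds to the stability computations of [W, CFZ].

**Lemma 3.** *Suppose that along a smooth one-parameter family of symmetric chords of $Q$, the product $g_1g_2$ lies in $(0,1)$ and is not constant. Then invariant circles of $T^2$ fill a set of positive measure.*

*Proof.* Describe a state by its chord and by $z=w/|u|$. Then $v\cdot a(q_i)=c|u|f_i$, where $f_i=\cos\alpha_i+\gamma z$.

We have $T^2=I_1I_2$ with $I_1=G$ and $I_2=SGS$. The involution $I_i$ keeps $q_i$ fixed and reflects $v$ in $a(q_i)^\perp$, so its fixed set is $\{f_i=0\}$. A symmetric chord with $\gamma z=-\cos\alpha$ is fixed by both involutions.

At such a point, let $\xi_i$ be the tangent vector obtained by keeping $q_i$ fixed, varying $v/|u|$ in the direction $c^2(t_i+\gamma e_0)$, and renormalizing. Then $dI_i\,\xi_i=-\xi_i$. Along $\xi_1$ we find, using (6),
$$\delta\psi=-c^2\sin\alpha,\qquad\gamma\,\delta z=c^2(\gamma^2+\cos^2\alpha),\qquad\delta s_2=-c^2L.$$
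Hence $df_1(\xi_1)=1$ and $df_2(\xi_1)=g_2$. In the same way $df_2(\xi_2)=1$ and $df_1(\xi_2)=g_1$.

It follows that $dI_i=\mathrm{id}-2\,\xi_i\otimes df_i$. Since $g_1g_2\ne1$, the vectors $\xi_1,\xi_2$ span an invariant plane complementary to $\ker df_1\cap\ker df_2$. On this plane
$$dT^2=\begin{pmatrix}-1&-2g_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2g_2&-1\end{pmatrix}.$$
The determinant is $1$ and the trace is $4g_1g_2-2\in(-2,2)$. So the eigenvalues are $e^{\pm2\pi i\omega(\tau)}$, where $\tau$ is the parameter of the family and $\omega'(\tau_0)\ne0$ for some $\tau_0$.

In each of these planes choose, smoothly in $\tau$, a vector $E_1\neq0$ fixed by $dG$. Define $E_2$ by $dT^2E_1=\cos(2\pi\omega)E_1+\sin(2\pi\omega)E_2$. In this basis $dT^2$ is a rotation and $dG$ is complex conjugation.

Take coordinates $(\tau,\zeta)\in\mathbb R\times\mathbb C$ in which the curve of fixed points is $\{\zeta=0\}$ and $E_1,E_2$ are the coordinate vectors of $\zeta$ along it. Replace $\tau$ by $\frac12(\tau+\tau\circ G)$ and $\zeta$ by $\frac12(\zeta+\overline{\zeta\circ G})$. Then
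$$G(\tau,\zeta)=(\tau,\bar\zeta),\qquad T^2(\tau,\zeta)=(\tau,e^{2\pi i\omega(\tau)}\zeta)+O(|\zeta|^2).$$
Substitute $\tau=\tau_0+\sigma y_1$ and $\zeta=\sigma^4(2+y_2)e^{2\pi ix}$. The map takes the form (1), with frequency $\omega(\tau_0+\sigma y_1)$ and $\|P\|_r=O(\sigma^4)$. Lemma 1 applies for small $\sigma$. ∎

**Proof of Theorem A(c).** Peaks are covered by Proposition 2. Consider a corner of angle $\pi-2\alpha_0\in(0,\pi)$, with curvatures $\kappa_1,\kappa_2$ at the vertex.

Take $q_1$ at arclength $\tau$ before the vertex and $q_2$ at arclength $\varrho\tau$ after it. The function $\alpha_1-\alpha_2$ extends smoothly to $\tau=0$, where it has a simple zero at $\varrho=1$. This gives a smooth family of symmetric chords with
$$\varrho=1+O(\tau),\qquad\alpha=\alpha_0+\tfrac12(\kappa_1+\kappa_2)\tau+O(\tau^2),\qquad L=2\tau\cos\alpha_0+O(\tau^2).$$
Put $g_0=1-2c^2\sin^2\alpha_0\in(-1,1)$. By (7),
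$$g_1=g_0-c^2\kappa_2\tau\sin2\alpha_0+O(\tau^2),\qquad g_2=g_0-c^2\kappa_1\tau\sin2\alpha_0+O(\tau^2).$$
If $\kappa_1\kappa_2>0$, then $g_1g_2$ is nonconstant and lies in $(0,1)$ for small $\tau>0$, whether or not $g_0=0$. Apply Lemma 3. ∎

**Remark.** Among bounded planar piecewise $C^\infty$ tables without cusps, condition (c) is open and dense in the $C^2$ topology on the arcs. Openness is clear. If $\kappa\ge0$ somewhere, a $C^2$-small bump on a sufficiently short subarc creates a peak. If $\kappa<0$ everywhere, Gauss–Bonnet supplies a corner of angle less than $\pi$.

## 6. Sinai tables and two discs

When the horizon is finite, other scatterers may block the elliptic chords between a given pair. The point of the proof is to choose a pair for which this does not happen.

**Proof of Theorem A(b).** Lift the scatterers to the plane. Consider segments that start on one scatterer, are tangent to it there, and end on another scatterer. Such segments exist, because rays with a generic direction are dense in the torus. By periodicity and compactness there is a shortest one, of length $L_0>0$.

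Let it run from $P_1\in\partial K_1$ to $P_2\in K_2$. After reflecting the table if necessary, we may assume that its direction is $t(P_1)$.

**Step 1: every segment of length less than $2L_0$ from $K_1$ to $K_2$ misses every other scatterer $K$.**

The set of pairs $(x_1,x_2)\in K_1\times K_2$ with $|x_1-x_2|<2L_0$ is convex. The pairs whose segment meets $K$ form a relatively closed subset.

Such a segment must meet the interior of $K$. Otherwise it would be tangent to $K$, and one of its two pieces would be shorter than $L_0$. So the subset is also open. It does not contain $(P_1,P_2)$, by minimality, and it is therefore empty.

**Step 2: the symmetric chords from $K_1$ to $K_2$.**

Ignore the other scatterers for now. The shortest segment from $K_1$ to $K_2$ is symmetric, with $\alpha=\pi/2$ and $L\le L_0$. Take it to be horizontal and to point to the right. Then a vertical strip separates $K_1$ from $K_2$.

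At a symmetric chord, (6) gives $d(\alpha_1-\alpha_2)=h_1ds_1+h_2ds_2$, and here $h_i>0$. So the symmetric chords form a curve, which we parametrize by $\dot s_1=-h_2$, $\dot s_2=h_1$. Along it,
$$\dot L=(h_1+h_2)\cos\alpha,\qquad \dot\alpha=\frac{\kappa_1h_2+\kappa_2h_1}2=\frac{(h_1+h_2)\sin\alpha}{L}-h_1h_2<0.\tag{8}$$

By compactness, the family continues to all $\alpha\in(0,\pi/2]$, and it is analytic in $\alpha$. As $\alpha$ decreases, $L$ strictly increases, $\theta_1$ increases from $-\pi/2$, and $\theta_2$ decreases from $\pi/2$. At $\alpha=0$ the chord becomes the upper common tangent segment, and $g_1,g_2\to1$.

For $0<\alpha<\pi/2$, the ray from $q_1$ in direction $t_1$ meets the tangent line at $q_2$ at distance
$$\Lambda=\frac{L}{2\cos\alpha}$$
from $q_1$. We use the same formula to define $\Lambda$ at $\alpha=0$. By (8),
$$\frac{\dot\Lambda}{\Lambda}=\frac{h_1+h_2-Lh_1h_2\sin\alpha}{L\cos\alpha}.\tag{9}$$

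**Step 3: $\Lambda\le L_0$ for some $\alpha\in[0,\pi/2)$.**

The function
$$m\mapsto\max_{K_2}(y-mx)-\max_{K_1}(y-mx)$$
is strictly decreasing, because $K_2$ lies strictly to the right of $K_1$. It vanishes at the slope of the upper common tangent. It is nonnegative at the slope of $P_1P_2$, since that line is an upper tangent of $K_1$ and meets $K_2$. So the slope of $P_1P_2$ is at most that of the common tangent. Hence $P_1=q_1(\alpha)$ for some $\alpha\in[0,\pi/2)$.

If $\alpha=0$, then $P_2=q_2$ and $\Lambda=L_0/2$. If $\alpha>0$, the tangent line at $q_2$ separates $P_1$ from $K_2$. It therefore meets the segment $P_1P_2$, and $\Lambda\le L_0$.

**Step 4: an unblocked elliptic chord.**

Let $(\alpha_*,\pi/2]$, with $\alpha_*\geq0$, be the set of positive $\alpha$ for which $L<2L_0$. By Step 1 the corresponding segments are chords of $Q$. Suppose that $g_1g_2\notin(0,1)$ throughout this interval.

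At $\alpha=\pi/2$ we have $g_i=1-2c^2+c^2\kappa_iL<0$, because $\gamma\le1$. By continuity, $g_1g_2\ge1$ and $g_1,g_2<0$ on the whole interval. Since $g_i\to1$ as $\alpha\to0$, it follows that $\alpha_*>0$ and $L(\alpha_*)=2L_0$. Hence $\Lambda>L_0$ on $[0,\alpha_*]$.

By (7), the inequality $g_1g_2\ge1$ says that $h_1+h_2\le c^2Lh_1h_2\sin\alpha$. By (8) and (9), $\Lambda$ then increases with $\alpha$ on $(\alpha_*,\pi/2)$. So $\Lambda>L_0$ there too, which contradicts Step 3.

Thus $0<g_1g_2<1$ on an interval of chords of $Q$. The function $g_1g_2$ is analytic in $\alpha$ and tends to $1$ as $\alpha\to0$, so it is not constant on that interval. Apply Lemma 3. ∎

Analyticity was used only to exclude a constant value of $g_1g_2$.

**Proof of Corollary B.** We use the reduction of [W], allowing unequal discs. Let the discs have masses $m_i$, radii $r_i$ and moments of inertia $M_ir_i^2$, with $0<M_i\le m_i$. Let $\sigma_i$ be $r_i$ times the angular velocity, and let $u$ be the velocity of the second centre relative to the first. Define
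$$\frac1m=\frac1{m_1}+\frac1{m_2},\qquad\frac1{m\gamma^2}=\frac1{M_1}+\frac1{M_2},\qquad w=-\gamma(\sigma_1+\sigma_2).$$
Then $\gamma\le1$.

An impulse $\mathcal I$ at the contact point changes $u$ by $\mathcal I/m$ and $\sigma_i$ by $\mathcal I\cdot t/M_i$. So the *spin integral* $M_1\sigma_1-M_2\sigma_2$ is conserved, and the change in $v=u+we_0$ lies in $a^\perp$. The energy is $\frac12m|v|^2$ plus a function of the momentum and the spin integral.

The no-slip law reverses the relative velocity $u-(w/\gamma)t$ of the contact points. This means that $v^++v^-\in\mathbb Ra$. Together with $v^+-v^-\in a^\perp$, it gives $v^+=C_qv^-$. The reduced system is therefore the no-slip billiard outside a lattice of discs of radius $\varrho=r_1+r_2$.

If these closed discs are disjoint, Theorem A(b) applies. Otherwise every component of the table has a corner or cusp formed by two circles whose centres are at a distance $D\le2\varrho$. The short chords near that vertex, parallel to the line of centres, are symmetric. They satisfy $L=D-2\varrho\sin\alpha$, so
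$$g_1=g_2=1-c^2(D/\varrho)\sin\alpha\in(-1,1).$$
This is not constant on any interval, so Lemma 3 applies on a subinterval. ∎

## 7. Generic $C^1$ tables are ergodic

### 7.1 Reduction to an approximation statement

Call an orbit segment *regular* if it has finitely many collisions, all transversal and none at corners. Almost every segment is regular (§2). Its collision points and velocities depend continuously on the initial state and on $C^1$-small changes of the wall.

Let $m_Q$ be normalized Lebesgue measure on $Q\times S^2$, and let $\Phi^Q_\sigma$ be the billiard flow. For $\varphi\in C_c(\mathbb R^2\times S^2)$ and $\tau>0$ put
$$V(Q,\varphi,\tau)=\int\Big|\frac1\tau\int_0^\tau\varphi(\Phi^Q_\sigma z)\,d\sigma-\int\varphi\,dm_Q\Big|\,dm_Q(z).$$
By dominated convergence, $V$ is continuous in $Q$ for the $C^1$ topology.

The flow is ergodic if and only if $\inf_\tau V(Q,\varphi,\tau)=0$ for every $\varphi$ in a countable uniformly dense family. One direction is the ergodic theorem. For the other, $V$ bounds the $L^1$ distance between the mean of $\varphi$ and its conditional expectation on the invariant sets.

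So the ergodic tables form a countable intersection of open sets $\{Q:\inf_\tau V(Q,\varphi,\tau)<\epsilon\}$. The $C^1$ embeddings form an open subset of a Banach space, and the smooth ones are dense. By Baire's theorem, Theorem C follows from the next statement.

**Proposition 4.** *Let $Q$ be bounded by a smooth Jordan curve. Fix $\varphi$, $\epsilon>0$ and a small $\delta>0$. Then there are $\tau>0$ and a smooth table $\tilde Q$, within $O(\delta)$ of $Q$ in the $C^1$ topology, with $V(\tilde Q,\varphi,\tau)<\epsilon$.*

### 7.2 A random billiard

For $\beta=(\beta_1,\beta_2)\in(-\delta,0)\times(0,\delta)$ put
$$D_\beta(x)=\min\{x\tan|\beta_1|,\ (1-x)\tan\beta_2\},\qquad 0\le x\le1.$$
The *groove* is the triangle $-D_\beta(x)\le y\le0$, and its side $y=0$ is the *lid*.

Let a particle enter through the lid at $x$ with velocity $v$. Apply Poincaré recurrence to the no-slip billiard in the closed triangle. For almost every $(x,v)$ the particle returns to the lid after a regular segment, with some velocity $Y(x,\beta,v)$. The map from entry to exit preserves flux measure.

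Define a random billiard in $Q$ as follows. A particle that reaches $\partial Q$ with velocity $v$ leaves the same point with velocity $Y(x,\beta,v)$, computed in the frame $(t,\nu,e_0)$. The parameters $(x,\beta)$ are drawn uniformly and independently at each impact. This gives a Markov chain on $M$ that preserves $\mu$.

Write $C_\phi,t_\phi,\nu_\phi,a_\phi,b_\phi$ for the objects of §2 when the wall is tilted by an angle $\phi$. The map $C_\phi$ is the half-turn about $a_\phi$, and $a_\phi'=c\nu_\phi$. Hence
$$C_\phi'\,C_\phi^{-1}v=2(a_\phi\times a_\phi')\times v=\pm2c\,b_\phi\times v.\tag{10}$$

**Lemma 5.** *The stationary chain is ergodic.*

*Proof.* Let $\chi$ be the indicator of an invariant set, and write $\chi_q=\chi(q,\cdot)$. The incoming state $(q,v)$ determines the previous state of the chain. So for almost every $(q,v)$, the value $\chi_q(Y(x,\beta,v))$ is almost surely independent of $(x,\beta)$. Fix a $q$ for which this holds for almost every $v$.

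Let $v_0$ be any outgoing velocity. Let $O$ be a relatively compact neighbourhood of $C_0v_0$ in the open incoming hemisphere. Suppose that $v\in O$, that $x$ is near $1/4$, that $\beta_2>\delta/2$, and that $|\beta_1|$ is small in terms of $O$. Then the particle hits the left side of the groove once and exits, so $Y=C_{\beta_1}v$.

By Fubini's theorem, $\chi_q\circ C_\phi\in L^1(O)$ is the same function for almost all small $\phi<0$. By continuity in $L^1$, it is the same for all small $\phi<0$.

Differentiate in $\phi$ in the sense of distributions. By (10), near $v_0$ the function $\chi_q$ is annihilated by the rotation fields about all the axes $b_\phi$ with $\phi<0$ small. The vectors $b_\phi=c(\gamma t_\phi-e_0)$ span $\mathbb R^3$, since $\gamma>0$. So $\chi_q$ is almost everywhere constant near $v_0$, and hence on the whole outgoing hemisphere.

Thus $\chi$ depends only on $q$, and it takes equal values at the two ends of almost every chord. By Sard's theorem, every boundary point is an end of a transversal chord. The two ends of that chord can be moved independently. So $\chi$ is almost everywhere constant near each point of the connected curve $\partial Q$, and it is therefore constant. ∎

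**Lemma 6.** *Almost surely the impact points of the chain are pairwise distinct.*

*Proof.* It suffices to show that, for almost every $v$, the planar direction of $Y(x,\beta,v)$ has a law without atoms. Indeed, given the past, only finitely many directions lead to an earlier impact point.

We have $Y=U(\beta)v$, where $U$ is one of the countably many nonempty alternating words in $C_{\beta_1}$ and $C_{\beta_2}$. The condition that the planar part of $U(\beta)v$ lie on a given line is an analytic equation in $\beta\in\mathbb R^2$. We must show that it does not hold identically.

A word of odd length equals $C_\phi$ on the diagonal $\beta=(\phi,\phi)$, and we differentiate it along the diagonal at $0$. A word of even length is a nonzero power of $C_{\beta_1}C_{\beta_2}$, and we differentiate it in $\beta_1$ at $0$. In both cases (10) shows that the derivative of $U(\beta)v$ is a nonzero multiple of $b_0\times v'$, where $v'=U(0)v\in\{v,C_0v\}$.

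If the equation held identically, the planar parts of $v'$ and $b_0\times v'$ would be parallel. That would mean
$$e_0\cdot b_0-(e_0\cdot v')(b_0\cdot v')=0.$$
The left side equals $-c$ at $v'=\nu$. So it vanishes only on a null subset of the sphere. ∎

Let $Z_\sigma$ be the random billiard in continuous time, started with law $m_Q$. It is the suspension of the stationary chain, so it is ergodic by Lemma 5. Fix $\tau$ with
$$\mathbb E\,\Big|\frac1\tau\int_0^\tau\varphi(Z_\sigma)\,d\sigma-\int\varphi\,dm_Q\Big|<\epsilon.\tag{11}$$

### 7.3 Proof of Proposition 4

Divide $\partial Q$ into $k$ arcs of equal length, called *cells*. Give each cell an independent uniform shape $\beta$ and an independent uniform phase $\vartheta\in\mathbb T$. On each complete period of $x=k^2s+\vartheta \pmod 1$ contained in the cell, replace the boundary point $q(s)$ by
$$q(s)-k^{-2}D_\beta(x)\,\nu(s).$$
Leave the rest of the cell unchanged. This defines a random piecewise smooth table $Q_k\supset Q$.

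Start a particle with law $m_Q$, independently of the table, and let it move in $Q_k$. Its path alternates between chords of $Q$ and excursions into single grooves. On the unchanged parts of the boundary, the excursion is a single collision.

**The ends of the cells are negligible.** For each table, the map from one arrival at $\partial Q$ from inside $Q$ to the next preserves flux measure. The first arrival has a fixed integrable density with respect to that measure. The points within $2k^{-2}$ of the ends of the cells have total length $O(1/k)$. So for every $n$, the probability that one of the first $n$ arrivals falls among these points tends to zero.

**Coupling.** Give $Z$ the same initial state, and let $(x^{(i)},\beta^{(i)})$ be the parameters of its $i$-th impact. Reveal the table as the particle moves. If the $i$-th arrival is at a point $s$ of a cell not visited before, give that cell the shape $\beta^{(i)}$ and the phase $x^{(i)}-k^2s$. Give fresh independent parameters to the cells that are never visited.

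Conditionally on the past, each newly revealed pair of parameters is uniform. So the table has the required law and is independent of the initial state.

**Convergence.** Almost surely $Z$ has finitely many impacts up to time $\tau$, and none at time $\tau$. They are transversal, their groove orbits are regular, and by Lemma 6 they occur at distinct points.

We claim by induction that the arrival times, arrival points and exit velocities in $Q_k$ converge in probability to those of $Z$. Suppose this holds before the $i$-th arrival. Transversality gives convergence of the $i$-th arrival point and time. Because the limiting impact points are distinct, this arrival lies in a new cell, away from its ends, with probability tending to one.

Magnify the groove entered there by $k^2$. Its sides and lid converge in $C^1$ to those of the model groove of shape $\beta^{(i)}$, and the entry point converges to $x^{(i)}$. The model orbit is regular. So the exit velocity converges to that of $Z$, while the duration and displacement of the excursion tend to zero. This proves the claim.

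The time averages of $\varphi$ over $[0,\tau]$ therefore converge in probability, and they are bounded. Also $m_{Q_k}-m_Q\to0$ in total variation, uniformly over the tables. Hence $\mathbb E\,V(Q_k,\varphi,\tau)$ tends to the left side of (11). For large $k$, some realization of $Q_k$ satisfies $V(Q_k,\varphi,\tau)<\epsilon$.

The boundary of this table is a normal graph over $\partial Q$, with height at most $k^{-2}$ and slope at most $\tan\delta$. Smooth the height function in small neighbourhoods of its corners, keeping these bounds. Almost every orbit segment stays away from the corners, so $V$ remains below $\epsilon$ if the neighbourhoods are small enough. The smoothed table is the required $\tilde Q$. This proves Proposition 4 and Theorem C. ∎
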